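\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cyl}{\mathcal{IC}}
\newcommand{\jacobi}{\mathcal{A}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Finite-type invariants and the $Y_k$-equivalence]{Finite-type invariants of homology cylinders\\ and the $Y_k$-equivalence for $k\leq 17$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. According to a conjecture of Goussarov and Habiro, two homology cylinders over $\Sigma$ are $Y_{d+1}$-equivalent if and only if they have the same finite-type invariants of degree at most $d$. This was known for $d\leq 4$. We prove it for $d\leq 16$. In arbitrary degree $d$, the failure of the conjecture is measured by a finite group. We show that a prime $p\geq 5$ can divide its order only if $d\geq 8p-1$, and that the prime factors of this order are $o(d)$, uniformly in $\Sigma$. The proofs replace $\Sigma$ by a planar surface, and use the structure of the $Y$-filtration in degrees at most six.
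\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, and set $I:=[-1,1]$. We consider compact connected oriented $3$-manifolds $M$ whose boundary is identified with $\partial(\Sigma\times I)$, up to homeomorphisms that respect the orientation and this identification. A \emph{Torelli surgery} cuts $M$ open along a compact connected oriented surface $S\subset \operatorname{int}(M)$ with one boundary component, and reglues it by an element $s$ of the Torelli group of $S$. Two manifolds are \emph{$Y_k$-equivalent} if they are related by such a surgery with $s$ in the $k$-th term of the lower central series.

The manifolds that are $Y_1$-equivalent to $\Sigma\times I$ are the \emph{homology cylinders} over $\Sigma$; see \cite[Proposition 3.6]{Mas} for their homological description. They form a monoid $\cyl=\cyl(\Sigma)$ under stacking. This monoid is filtered by the submonoids
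$$
\cyl=Y_1\cyl\supset Y_2\cyl\supset Y_3\cyl\supset\cdots,
$$
where $Y_k\cyl$ is the $Y_k$-equivalence class of $\Sigma\times I$.

A map $f$ from $\cyl$ to an abelian group is a \emph{finite-type invariant of degree at most $d$} if
$$
\sum_{J\subset\{0,\dots,d\}}(-1)^{|J|}f(M_J)=0
$$
for every $M\in\cyl$ and every family of $d+1$ Torelli surgeries along disjoint surfaces in $M$. Here $M_J$ is the result of the surgeries indexed by $J$. Such an invariant is constant on $Y_{d+1}$-equivalence classes \cite{Gou,Habiro}. The converse is a basic open problem of the theory.

\begin{conjecture}[Goussarov, Habiro]
Two homology cylinders with the same finite-type invariants of degree at most $d$ are $Y_{d+1}$-equivalent.
\end{conjecture}

Goussarov and Habiro proved this when $\Sigma$ is a disk. Massuyeau \cite{Mas} recognized the general case as a dimension subgroup problem, and deduced the conjecture for $d\leq 2$ and a version over $\Q$ in all degrees. For surfaces with one boundary component, Massuyeau and Meilhan \cite[Theorem A]{MM} showed moreover that the $Y_3$-equivalence is classified by three classical invariants, and also by the LMO homomorphism up to degree $2$. For the same surfaces, Nozaki, Sato and Suzuki proved the conjecture for $d=3$ in \cite{NSSa} and for $d=4$ in \cite{NSSb}. To our knowledge no higher degree has been settled; see \cite[\S 1]{NSSc}, and \cite{FMS} for recent work on the subject. In degrees $3$ and $4$, the conjecture was deduced from a computation of the abelian group $Y_d\cyl/Y_{d+1}$. For $d\geq 5$, this group is only partially understood.

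In this paper, we shall treat twelve more degrees without computing these groups.

\begin{thmA}
Let $d\leq 16$, and let $M$ and $M'$ be homology cylinders over $\Sigma$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is $Y_{d+1}$-equivalent to $M'$;
\item[(b)] $f(M)=f(M')$ for every finite-type invariant $f$ of degree at most $d$.
\end{enumerate}
\end{thmA}

\noindent
For $d=2$ and connected boundary, this is the equivalence of (a) and (b) in \cite[Theorem A]{MM}. It is essential to allow invariants with values in torsion groups. Indeed, in positive genus $Y_6\cyl/Y_7$ has elements of order $3$ \cite{NSSc}, and these are invisible to rational invariants of degree at most $6$. So the characterization by the truncated LMO homomorphism does not carry over to this range. We do not give a list of classical invariants either.

We also obtain a result in all degrees. The homology cylinders that share their finite-type invariants of degree at most $d$ with a given $M$ fall into finitely many $Y_{d+1}$-equivalence classes, and their number
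$$
e_d(\Sigma)\geq 1
$$
does not depend on $M$ (see \S\ref{subsec:DSP}). The conjecture says that $e_d(\Sigma)=1$.

\begin{thmB}
Let $p$ be a prime dividing $e_d(\Sigma)$. Then
$$
p=2 \hbox{ and } d\geq 17,\quad\hbox{or}\quad p=3 \hbox{ and } d\geq 20,\quad\hbox{or}\quad p\geq 5 \hbox{ and } d\geq 8p-1.
$$
Moreover, for every $\varepsilon>0$ there is an integer $d_0$, independent of $\Sigma$, such that $p\leq\varepsilon d$ whenever $d\geq d_0$.
\end{thmB}

\noindent
For comparison, the group $\cyl/Y_{d+1}$ is nilpotent of class at most $d$, and this fact alone excludes the primes $p>d$ (see Lemma \ref{lem:Lazard}). We neither prove nor disprove the conjecture for $d\geq 17$, and closed surfaces are not covered.

The dimension subgroup problem has a negative answer for general groups \cite{Rips}, so some specific features of homology cylinders must be used. There are three steps.

First, the conjecture depends only on the handlebody $\Sigma\times I$, and not on its product structure. We may therefore replace $\Sigma$ by a planar surface, as in Habegger's Milnor--Johnson correspondence \cite{Habegger,CHM}. For the new multiplication, commutators gain one degree.

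Second, the known results on torsion in degrees at most $6$ \cite{MM,NSSb,NSSc} allow us to remove infinite cyclic semidirect factors, one at a time, without changing the dimension subgroup. What remains is a subgroup which starts in degree $5$, and which is nilpotent of class at most two when $d\leq 16$.

Third, in class two the problem is to write the commutator pairing as the antisymmetrization of a bilinear form compatible with the filtration. At the prime $2$, this is done by Proposition \ref{prop:forms}. It requires no knowledge of the torsion in degrees $\geq 7$.

\setcounter{tocdepth}{1}
\tableofcontents

Throughout, we write $[a,b]:=aba^{-1}b^{-1}$. The surface of genus $g$ with one boundary component is denoted by $\Sigma_g$, and the disk with $n$ holes by $P_n$. Numbered references to other papers follow their arXiv versions.

\section{Preliminaries on the equivalence relations}

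This section collects the results from the literature on which the proofs rely.

\subsection{Clasper surgery}\label{subsec:claspers}

We refer to \cite{Habiro} and \cite[\S 2.2]{MM} for graph claspers. The \emph{degree} of a graph clasper is its number of nodes, and $X_C$ denotes the result of surgery on a $3$-manifold $X$ along $C$. A manifold is $Y_k$-equivalent to $X$ if and only if it has the form $X_C$, where $C$ is a disjoint union of graph claspers of degree at least $k$.

\begin{lemma}[{\cite[Lemma 2.6, Remark 2.7]{Mei}}, after {\cite[\S 4]{Habiro}}]\label{lem:crossing}
Let $C$ and $C'$ be disjoint graph claspers of degrees $a$ and $b$ in $X$. A crossing change between $C$ and $C'$ preserves the $Y_{a+b}$-equivalence class of $X_{C\cup C'}$. If one of the two strands involved is an edge, then it preserves the $Y_{a+b+1}$-equivalence class.
\end{lemma}

We view $\Sigma_g$ as a disk with $2g$ bands. We fix meridians and parallels $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, each of which runs once over its own band. Let $\jacobi^c_k$ be the abelian group generated by connected Jacobi diagrams with $k$ trivalent vertices and with univalent vertices colored by these $2g$ curves, modulo the AS, IHX and loop relations.

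\begin{theorem}[{\cite[\S 8.5]{Habiro}, \cite[Theorem 7.11]{CHM}}]\label{thm:surgery}
For $k\geq 2$, there is a surjective homomorphism
$$
\psi_k:\jacobi^c_k\longrightarrow Y_k\cyl(\Sigma_g)/Y_{k+1}
$$
whose kernel is a torsion group. Up to sign, it sends a diagram to the result of surgery along a graph clasper of the same shape, whose leaves are copies of the curves $\alpha_i\times\{-1\}$ and $\beta_i\times\{+1\}$ pushed slightly into the interior of $\Sigma_g\times I$.
\end{theorem}

\noindent
See also \cite[\S 4]{MM} and \cite[\S 2]{NSSc}. In particular, the torsion subgroup of $Y_k\cyl(\Sigma_g)/Y_{k+1}$ is the image of $\Tors(\jacobi^c_k)$.

\subsection{Reduction to dimension subgroups}\label{subsec:DSP}

A \emph{filtered group} is a group $G$ with subgroups $G=G_1\supset G_2\supset\cdots$ such that $[G_i,G_j]\subset G_{i+j}$. A subgroup $K$ is filtered by $K_i:=K\cap G_i$, and a quotient by the images of the $G_i$. We set $F_0\Z[G]:=\Z[G]$. For $n\geq 1$, we let $F_n\Z[G]$ be the additive subgroup generated by the products
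\begin{equation}\label{eq:generators}
(g_1-1)\cdots(g_r-1)\qquad\hbox{with } g_i\in G_{k_i}\ \hbox{ and }\ k_1+\cdots+k_r\geq n.
\end{equation}
These subgroups are ideals, and $F_i\cdot F_j\subset F_{i+j}$. The $n$-th \emph{dimension subgroup} is
$$
D_n(G):=\{g\in G: g-1\in F_n\Z[G]\}\ \supset G_n.
$$
A homomorphism that respects the filtrations sends $D_n$ into $D_n$. If $G$ is abelian, then $D_n(G)=G_n$ \cite[Lemma 2.7]{Mas}.

\begin{theorem}[Goussarov, Habiro, Massuyeau]\label{thm:DSP}
Set $G:=\cyl(\Sigma)/Y_{d+1}$, and let $G_i$ be the image of $Y_i\cyl(\Sigma)$.
\begin{enumerate}
\item $G$ is a finitely generated filtered group, and $G_{d+1}=1$.
\item Two homology cylinders have the same finite-type invariants of degree at most $d$ if and only if their classes in $G$ agree modulo $D_{d+1}(G)$.
\item A homology cylinder has the same $\Q$-valued finite-type invariants of degree at most $d$ as $\Sigma\times I$ if and only if its class in $G$ has finite order.
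\end{enumerate}
\end{theorem}

\noindent
These are Theorem 3.7, Lemma 3.9 and Theorem 1.1 of \cite{Mas}, and they hold for any $\Sigma$. It follows that $D_{d+1}(G)$ is a torsion subgroup of a finitely generated nilpotent group. Hence it is finite, and
$$
e_d(\Sigma)=|D_{d+1}(G)|.
$$

\subsection{Torsion in low degrees}

\begin{theorem}\label{thm:low}
The monoid $\cyl=\cyl(\Sigma_g)$ has the following properties:
\begin{enumerate}
\item[(i)] $\cyl/Y_3$ is torsion-free;
\item[(ii)] $Y_3\cyl/Y_5$ is torsion-free;
\item[(iii)] $\Tors(Y_5\cyl/Y_6)$ is annihilated by $2$;
\item[(iv)] $\Tors(Y_6\cyl/Y_7)$ is annihilated by $3$.
\end{enumerate}
\end{theorem}

\noindent
Assertion (i) is \cite[Corollary 5.9]{MM}, assertion (ii) is \cite[Theorem 1.2]{NSSb}, and assertion (iv) is part of \cite[Theorem 1.2]{NSSc}. Assertion (iii) follows from known results on Jacobi diagrams, as explained in Appendix \ref{app:five}.

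\section{Some results on dimension subgroups}

This section is purely algebraic.

\subsection{Semidirect products}

The next lemma is of a type studied by Sandling \cite{Sandling} and Tahara \cite{Tahara} for the lower central series.

\begin{lemma}\label{lem:semidirect}
Let $G=K\rtimes A$ be a filtered group such that $G_i=K_iA_i$ for all $i$. Then $D_n(G)=D_n(K)\,D_n(A)$.
\end{lemma}

\begin{proof}
Let $G$ act on $\Z[K]$ by $(ka)\cdot y:=k\,aya^{-1}$. We claim that
\begin{equation}\label{eq:action}
(g-1)\cdot F_j\Z[K]\subset F_{i+j}\Z[K]\qquad\hbox{for all } g\in G_i,\ j\geq 0.
\end{equation}
Write $g=ka$ with $k\in K_i$ and $a\in A_i$, so that $g-1=(k-1)a+(a-1)$. The element $a$ preserves $F_j\Z[K]$, so the first summand has the required property. As for the second, we have $a\cdot 1=1$ and, for $y\in K_m$,
$$
a\cdot(y-1)-(y-1)=([a,y]-1)\,y\ \in F_{i+m}\Z[K].
$$
Since $a$ acts by a ring automorphism, we can apply this to the factors of a product (\ref{eq:generators}) one after the other. This proves (\ref{eq:action}).

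Consequently $F_n\Z[G]\cdot 1\subset F_n\Z[K]$. If $g=ka$ belongs to $D_n(G)$, then $k-1=(g-1)\cdot 1$ belongs to $F_n\Z[K]$. Moreover $a\in D_n(A)$, because the projection $G\to A$ respects the filtrations. The reverse inclusion is clear.
\end{proof}

\begin{corollary}\label{cor:peel}
Let $G$ be a filtered group with $G_n=1$, and let $K$ be a normal subgroup. Let $A^1,\dots,A^r$ be abelian subgroups of $G$ such that
\begin{enumerate}
\item the map $(a_1,\dots,a_r)\mapsto a_1\cdots a_rK$ is a group isomorphism from $A^1\times\cdots\times A^r$ to $G/K$;
\item if the coset $a_1\cdots a_rK$ meets $G_i$, then every $a_j$ belongs to $G_i$.
\end{enumerate}
Then $D_n(G)=D_n(K)$.
\end{corollary}

\begin{proof}
Let $K'$ be generated by $K,A^2,\dots,A^r$. We have $G=K'\rtimes A^1$ by (1), and $G_i=K'_i\,(A^1\cap G_i)$ by (2). Since $A^1$ is abelian, $D_n(A^1)=1$. So Lemma \ref{lem:semidirect} gives $D_n(G)=D_n(K')$. The hypotheses hold for $K\subset K'$ with $A^2,\dots,A^r$, and we conclude by induction on $r$.
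\end{proof}

\subsection{Groups of class two}

The following criterion is a filtered form of Passi's method of polynomial cocycles \cite{Passi}.

\begin{lemma}\label{lem:class2}
Let $G$ be a filtered group with $G_n=1$, and let $N$ be a central subgroup containing $[G,G]$. Let $\chi:N\to T$ be a homomorphism to a divisible abelian group. Assume that there is a bilinear map $\varphi:G/N\times G/N\to T$ which, seen as a function on $G\times G$, satisfies
$$
\varphi(a,b)-\varphi(b,a)=\chi([a,b])\qquad\hbox{and}\qquad \varphi(G_i,G_j)=0\ \hbox{ for } i+j\geq n.
$$
Then $D_n(G)$ is contained in $\Ker\chi$.
\end{lemma}

\begin{proof}
Since $G/N$ is abelian, we have $D_n(G)\subset N$. Give the set $\widetilde G:=G\times T$ the group law
$$
(a,s)(b,t):=\big(ab,\ s+t-\varphi(a,b)\big).
$$
The elements $(u,-\chi(u))$ with $u\in N$ form a central subgroup $\widetilde N$. The commutator of $(a,s)$ and $(b,t)$ is $([a,b],-\chi([a,b]))$, so $\widetilde G/\widetilde N$ is abelian. This quotient contains the divisible group $T=\{1\}\times T$, hence there is a retraction $\rho:\widetilde G/\widetilde N\to T$. The function $f(a):=\rho(a,0)$ satisfies
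$$
f|_N=\chi\qquad\hbox{and}\qquad f(ab)=f(a)+f(b)+\varphi(a,b).
$$
Extend $f$ additively to $\Z[G]$. Then $f\big((a-1)(b-1)\big)=\varphi(a,b)$. Since $\varphi$ is bilinear, $f$ vanishes on the cube of the augmentation ideal. Thus $f$ vanishes on the products (\ref{eq:generators}) with $r\geq 3$. It vanishes on those with $r=2$ by assumption, and those with $r=1$ are zero. For $z\in D_n(G)$ we obtain $\chi(z)=f(z-1)=0$.
\end{proof}

To produce $\varphi$ at the prime $2$, we shall use the next result. Its proof occupies Appendix \ref{app:forms}.

\begin{proposition}\label{prop:forms}
Let $A$ be a finitely generated abelian group, and let $E\subset B\subset A$ be subgroups with $2A\subset B$. Set $T:=\Z[1/2]/\Z$, and let $c:A\times A\to T$ be an alternating bilinear map such that $c(B,E)=0$. Then there is a bilinear map $\varphi:A\times A\to T$ such that
$$
\varphi(a,b)-\varphi(b,a)=c(a,b)\qquad\hbox{and}\qquad\varphi(B,E)=\varphi(E,B)=0.
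$$
\end{proposition}

\subsection{Groups of class less than $p$}

A nilpotent group is \emph{$p$-local} if the map $x\mapsto x^q$ is bijective for every integer $q$ prime to $p$. In such a group, $x^t$ is defined for all $t\in\Z_{(p)}$. The next lemma is a standard use of Lazard's correspondence; compare \cite{Moran}.

\begin{lemma}\label{lem:Lazard}
Let $G$ be a filtered group with $G_n=1$, all of whose terms $G_i$ are $p$-local. If $G$ has nilpotency class less than $p$, then $D_n(G)=1$.
\end{lemma}

\begin{proof}
By Lazard's correspondence \cite{Lazard}, \cite[Chapter 10]{Khukhro}, the set $G$ carries a structure of Lie algebra $L$ over $\Z_{(p)}$ for which the group law is the Baker--Campbell--Hausdorff series, truncated in degrees less than $p$. Each $G_i$ is a submodule of $L$. The Lie bracket of $x$ and $y$ is a product of $\Z_{(p)}$-powers of iterated group commutators involving both $x$ and $y$. So it maps $G_i\times G_j$ into $G_{i+j}$.

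Let $\lambda:\Z[G]\to L$ be the additive extension of the identity map $G\to L$. By inclusion--exclusion, $\lambda\big((g_1-1)\cdots(g_r-1)\big)$ is the sum of those terms of the Baker--Campbell--Hausdorff series of $g_1\cdots g_r$ in which every variable occurs. If $g_i\in G_{k_i}$, these terms lie in $G_{k_1+\cdots+k_r}$. Hence $\lambda$ vanishes on $F_n\Z[G]$. As $\lambda(g-1)=g$, the lemma follows.
\end{proof}

\section{Homology cylinders over planar surfaces}

\subsection{Changing the surface}

An orientation-preserving homeomorphism $\Sigma\times I\to\Sigma'\times I$ induces a bijection $\cyl(\Sigma)\to\cyl(\Sigma')$ by changing the boundary identifications. This bijection need not be multiplicative. But it sends the trivial cylinder to the trivial cylinder and Torelli surgeries to Torelli surgeries. So it preserves the $Y_k$-equivalence relations and the finite-type invariants.

\begin{lemma}\label{lem:surface}
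If $n$ is the first Betti number of $\Sigma$, then $e_d(\Sigma)=e_d(P_n)$. Moreover, $e_d(P_n)$ divides $e_d(P_{n+1})$.
\end{lemma}

\begin{proof}
Both $\Sigma\times I$ and $P_n\times I$ are handlebodies of genus $n$, and the definition of $e_d$ does not involve the multiplication. This proves the first assertion.

The surface $P_{n+1}$ is the boundary connected sum of $P_n$ with an annulus, and filling the new hole gives $P_n$ back. Gluing the corresponding trivial cylinders defines filtered homomorphisms
$$
\cyl(P_n)/Y_{d+1}\longrightarrow\cyl(P_{n+1})/Y_{d+1}\longrightarrow\cyl(P_n)/Y_{d+1}
$$
whose composition is the identity. The first one therefore embeds $D_{d+1}$ into $D_{d+1}$.
\end{proof}

Thus it suffices to prove Theorems A and B for the surface $P:=P_{2g}$.

We compare $P$ with $\Sigma_g$ by means of a particular homeomorphism. The $2g$ curves $\alpha_i\times\{-1\}$ and $\beta_i\times\{+1\}$ are pairwise disjoint in the boundary of $\Sigma_g\times I$. The products of $I$ with the co-cores of the bands are $2g$ disks which cut $\Sigma_g\times I$ into a ball. Each curve meets its own disk once and misses the others. The inner boundary circles of $P\times\{0\}$ have a dual system of disks of the same kind in $P\times I$. After cutting, both configurations become a ball with $2g$ disjoint pairs of disks on its boundary, each pair being joined by an arc. Hence there is an orientation-preserving homeomorphism
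$$
h:\Sigma_g\times I\longrightarrow P\times I
$$
which takes the curves $\alpha_i\times\{-1\}$ and $\beta_i\times\{+1\}$ to the inner boundary circles of $P\times\{0\}$. The induced bijection $\cyl(\Sigma_g)\to\cyl(P)$ is a form of the Milnor--Johnson correspondence \cite{Habegger,CHM}.

\begin{lemma}\label{lem:transfer}
For every $k\geq 1$, the map $h$ induces a group isomorphism
$$
Y_k\cyl(\Sigma_g)/Y_{2k}\simeq Y_k\cyl(P)/Y_{2k}.
$$
Furthermore, assertions \emph{(i)--(iv)} of Theorem \ref{thm:low} hold for $\cyl(P)$.
\end{lemma}

\begin{proof}
Identify the two handlebodies by $h$, and call the result $V$. Let $M=V_C$ and $M'=V_{C'}$, where $C$ and $C'$ are disjoint unions of graph claspers of degree at least $k$. For either multiplication, the product of $M$ and $M'$ is obtained by surgery along the disjoint union of an isotopic copy of $C$ and an isotopic copy of $C'$. Any two such unions are related by isotopies and by crossing changes between $C$ and $C'$. By Lemma \ref{lem:crossing}, the two products are $Y_{2k}$-equivalent. This proves the first statement, and assertions (ii), (iii), (iv) for $P$ follow.

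By Theorem \ref{thm:DSP}\,(3), assertion (i) means that a homology cylinder is $Y_3$-equivalent to $V$ as soon as it has the same $\Q$-valued invariants of degree at most $2$. This formulation does not involve the multiplication.
\end{proof}

\subsection{Commutators}

From now on, we fix $d$ and we set
$$
G:=\cyl(P)/Y_{d+1}.
$$
Since the intersection form of $P$ is zero, the next lemma is what one expects from Habiro's diagrammatic description of the graded Lie bracket \cite[\S 8.5]{Habiro}. We give a direct proof.

\begin{lemma}\label{lem:commutator}
For all $a,b\geq 2$, we have $[G_a,G_b]\subset G_{a+b+1}$.
\end{lemma}

\begin{proof}
The commutator induces a bilinear map
$$
G_a/G_{a+1}\times G_b/G_{b+1}\longrightarrow G_{a+b}/G_{a+b+1},
$$
and it is enough to show that it vanishes on generators. By Theorem \ref{thm:surgery}, Lemma \ref{lem:transfer} and the choice of $h$, we may take generators of the form $M=(P\times I)_C$ and $M'=(P\times I)_{C'}$. Here $C$ and $C'$ are graph claspers of degrees $a$ and $b$ whose leaves lie in $U\times I$, for a collar $U$ of $\partial P$ in $P$.

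Choose a thinner collar $U'$ which misses the projection of $C$ to $P$. Shrinking $U$ onto $U'$, we isotope $C'$ so that its leaves lie in $U'\times I$. Regard the claspers as framed graphs in general position. Their projections to $P$ then meet in finitely many double points, and the strand of $C'$ at each of these points is an edge.

The two products of $M$ and $M'$ are obtained by placing $C'$ above $C$, respectively below $C$. One passes from the first position to the second by sliding vertically, with one crossing change over each double point. By Lemma \ref{lem:crossing}, the two products are $Y_{a+b+1}$-equivalent.
\end{proof}

\section{Characterization of the $Y_k$-equivalence for $k\leq 17$}

In this section we prove Theorem A. We keep the notation $G=\cyl(P)/Y_{d+1}$, and we write $D(K):=D_{d+1}(K)$ for any subgroup $K$ of $G$. The goal is to show that $D(G)=1$.

\subsection{Removing the low degrees}

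\begin{proposition}\label{prop:G5}
If $d\geq 4$, then $D(G)=D(G_5)$.
\end{proposition}

\begin{proof}
Let $G'$ be the preimage in $G$ of $\Tors(G/G_2)$. We apply Corollary \ref{cor:peel} to each step of the chain
$$
G\supset G'\supset G_3\supset G_5.
$$
Each time, the subgroups $A^j$ are infinite cyclic, generated by lifts $x_j$ of a basis of the quotient.

The group $G/G'$ is free abelian, and $G_2\subset G'$. So any basis and any lifts satisfy the hypotheses.

The group $G/G_3$ is torsion-free by Lemma \ref{lem:transfer}. In particular $G_2/G_3$ is torsion-free, so the commutator pairing $G/G_2\times G/G_2\to G_2/G_3$ vanishes on torsion elements. Hence $G'/G_3$ is abelian, and therefore free abelian. By the elementary divisor theorem, it has a basis $(\bar x_j)$ such that the subgroup $G_2/G_3$ is generated by multiples $m_j\bar x_j$. Any lifts $x_j$ satisfy $x_j^{m_j}\in G_2$, because $G_3\subset G_2$. This gives hypothesis (2) of Corollary \ref{cor:peel} for $i=2$, and it is obvious for the other values of $i$.

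Finally, $G_3/G_5$ is free abelian by Lemma \ref{lem:transfer}. The same argument applies to its subgroup $G_4/G_5$.
\end{proof}

The abelian group $G_5/G_7$ may have torsion, but we can still remove its free part.

\begin{proposition}\label{prop:K}
Assume that $d\geq 6$, and let $K$ be the preimage in $G_5$ of $\Tors(G_5/G_7)$. Then $D(G)=D(K)$. Moreover $K=K_5$, the group $K/K_6$ is annihilated by $2$, and the group $K_6/K_7$ is annihilated by $3$.
\end{proposition}

\begin{proof}
The group $K/K_6$ embeds into $\Tors(G_5/G_6)$, and $K_6/K_7=\Tors(G_6/G_7)$. So the last assertion follows from Lemma \ref{lem:transfer}.

The group $G_5/K$ is free abelian, and $G_7\subset K$. Choose a basis $(\bar x_j)$ of $G_5/K$ such that the image of $G_6$ is generated by multiples $m_j\bar x_j$, with $m_j\geq 0$. We need lifts $x_j\in G_5$ such that $x_j^{m_j}\in G_6$.

If $m_j=0$, any lift will do. If $m_j=1$, we take a lift in $G_6$. Suppose that $m_j\geq 2$, and let $x_j$ be any lift. Then $x_j^{m_j}\in G_6K$, so the class of $x_j$ in $G_5/G_6$ has finite order. By assertion (iii) for $P$, we have $x_j^2\in G_6$. This forces $m_j=2$, and $x_j$ is as required.

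Corollary \ref{cor:peel} now gives $D(G_5)=D(K)$, and we conclude by Proposition \ref{prop:G5}.
\end{proof}

\subsection{Proof of Theorem A}

The implication (a)$\Rightarrow$(b) was recalled in the introduction. For $d\leq 3$, the converse is known for $\Sigma_g$ \cite{Mas,NSSa}, hence for $P$ by Lemma \ref{lem:surface}. For $4\leq d\leq 10$, Lemma \ref{lem:commutator} gives $[G_5,G_5]\subset G_{11}=1$. Then $G_5$ is abelian, and $D(G)=D(G_5)=1$ by Proposition \ref{prop:G5}.

Assume now that $11\leq d\leq 16$, and let $K$ be as in Proposition \ref{prop:K}. Set
$$
N:=K_{d-5}\qquad\hbox{and}\qquad A:=K/N.
$$
By Lemma \ref{lem:commutator}, we have
$$
[K,N]\subset K_{d+1}=1\qquad\hbox{and}\qquad [K,K]\subset K_{11}\subset N.
$$
Thus $N$ is central in $K$, the group $A$ is abelian, and $D(K)\subset N$.

Suppose that the finite group $D(K)$ is not trivial, and pick an element $z\in D(K)$ of prime order $p$. The group $T:=\Z[1/p]/\Z$ is divisible, so there is a homomorphism $\chi:N\to T$ with $\chi(z)\neq 0$. The formula
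$$
c(a,b):=\chi([a,b])
$$
defines an alternating bilinear map $c:A\times A\to T$. We shall find a bilinear map $\varphi$ with antisymmetrization $c$ such that
\begin{equation}\label{eq:goal}
\varphi(K_i,K_j)=0\qquad\hbox{whenever } i+j\geq d+1.
\end{equation}
Lemma \ref{lem:class2} will then give $\chi(z)=0$, a contradiction.

If $p$ is odd, we take $\varphi:=c/2$. Assume that $p=2$, and set
$$
s:=\left\lceil\frac{d+1}{2}\right\rceil\geq 6.
$$
Let $B$ and $E$ be the images in $A$ of $K_6$ and $K_s$ respectively. Then $E\subset B$, and $2A\subset B$ by Proposition \ref{prop:K}. Since $d\leq 16$, we have $s\geq d-7$. So Lemma \ref{lem:commutator} yields
$$
[K_7,K_s]\subset K_{s+8}\subset K_{d+1}=1.
$$
As $K_6/K_7$ is annihilated by $3$, it follows that $3\,c(B,E)=0$. But $T$ is a $2$-group, so $c(B,E)=0$.

Let $\varphi$ be given by Proposition \ref{prop:forms}. To check (\ref{eq:goal}), we may assume that $i,j\geq 5$, because $K=K_5$. If one of the two indices equals $5$, the other is at least $d-4$, and the corresponding subgroup has trivial image in $A$. Otherwise both indices are at least $6$ and the larger one is at least $s$. Then (\ref{eq:goal}) follows from $\varphi(B,E)=\varphi(E,B)=0$.

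Therefore $D(G)=D(K)=1$. By Lemma \ref{lem:surface}, we have $e_d(\Sigma)=1$ for every $\Sigma$ and every $d\leq 16$. \qed

\section{The Goussarov--Habiro conjecture in higher degrees}

\subsection{Odd primes}

\begin{proposition}\label{prop:odd}
Let $p$ be an odd prime, and let $m\geq 5$. Assume that $Y_k\cyl(\Sigma_g)/Y_{k+1}$ has no element of order $p$ for $5\leq k<m$. Then $p$ does not divide $e_d(P_{2g})$ for $4\leq d\leq (m+1)p-2$.
\end{proposition}

\begin{proof}
We use the localization $K\to K_{(p)}$ of nilpotent groups \cite[Chapter I]{HMR}. This is an exact functor with values in $p$-local groups, equal to $-\otimes\Z_{(p)}$ on abelian groups. The kernel of $K\to K_{(p)}$ consists of the elements of finite order prime to $p$. Every element of $K_{(p)}$ has a power, of exponent prime to $p$, in the image of $K$.

Set $L:=(G_5)_{(p)}$. We put $L_i:=(G_i)_{(p)}$ for $i\geq 5$, and $L_i:=L$ for $i<5$. In a $p$-local group, two elements commute as soon as some powers of them, with exponents prime to $p$, commute. Applying this in $L/L_{i+j+1}$, we deduce from Lemma \ref{lem:commutator} that
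\begin{equation}\label{eq:local}
[L_i,L_j]\subset L_{i+j+1}\qquad\hbox{for all } i,j\geq 5.
\end{equation}
In particular, $L$ is a filtered group, with $L_{d+1}=1$.

For $5\leq k<m$, the $\Z_{(p)}$-module $L_k/L_{k+1}=(G_k/G_{k+1})\otimes\Z_{(p)}$ is free of finite rank, by the hypothesis and Lemma \ref{lem:transfer}. Lift a basis to elements $x_j\in L_k$. Corollary \ref{cor:peel} applies to $L_{k+1}\subset L_k$ with $A^j:=\{x_j^t:t\in\Z_{(p)}\}$. Hence $D_{d+1}(L)=D_{d+1}(L_m)$.

By (\ref{eq:local}), the $p$-th term of the lower central series of $L_m$ lies in $L_{pm+p-1}$. This group is trivial, since $pm+p-1\geq d+1$. So $L_m$ has class less than $p$, and $D_{d+1}(L_m)=1$ by Lemma \ref{lem:Lazard}. Thus $D(G)=D(G_5)$ lies in the kernel of $G_5\to L$, and its order is prime to $p$.
\end{proof}

\subsection{Proof of Theorem B}

By Lemma \ref{lem:surface}, we may assume that $p$ divides $e_d(P_{2g})$. Theorem A gives $d\geq 17$. By Theorem \ref{thm:low}, Proposition \ref{prop:odd} applies with $m=6$ if $p=3$, and with $m=7$ if $p\geq 5$. This gives $d\geq 20$ and $d\geq 8p-1$ respectively.

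We now prove the last assertion. The relations defining $\jacobi^c_k$ preserve the set of colors used by a diagram, and a connected diagram with $k$ trivalent vertices uses at most $k+2$ colors. So, as $g$ varies, the groups $\jacobi^c_k$ are direct sums of groups taken from a fixed finite list of finitely generated abelian groups. By Theorem \ref{thm:surgery}, for each $m\geq 5$ there is an integer $p_0(m)\geq 2$, independent of $g$, such that the hypothesis of Proposition \ref{prop:odd} holds for all primes greater than $p_0(m)$. Therefore
$$
p\leq\max\left(p_0(m),\ \frac{d+1}{m+1}\right).
$$
It remains to choose $m$ with $m+1\geq 2/\varepsilon$, and then $d_0\geq p_0(m)/\varepsilon$. \qed

\begin{remark}
The proof of Theorem A stops at $d=16$ for two reasons. When $d=17$, the group $K$ may have class three, and the commutator $[K_7,K_9]$ need not vanish. By Theorem B, any failure of the conjecture in degrees $17$, $18$ and $19$ is $2$-primary. To go further along these lines, one would need to control the $2$-primary torsion of $Y_7\cyl/Y_8$ and $Y_8\cyl/Y_9$.
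\end{remark}

\appendix

\section{Splitting an alternating form}\label{app:forms}

We prove Proposition \ref{prop:forms}. The map $c$ is annihilated by some power $2^\nu$. We may replace $A$ by $A/2^\nu A$, and $B,E$ by their images. Thus we assume that $A$ is a finite $2$-group.

\subsection{An adapted basis}

Write $A/E$ as a direct sum of non-trivial cyclic groups, with generators $\bar y_1,\dots,\bar y_r$ of orders $n_1\leq\cdots\leq n_r$. Go through the generators in this order. Whenever the image of $\bar y_k$ in the $\Z/2$-vector space $A/B$ is a sum of images of earlier generators, subtract these generators from $\bar y_k$. Since their orders divide $n_k$, we still have a cyclic decomposition with the same orders. At the end, the non-zero images form a basis of $A/B$.

Choose lifts $y_k\in A$, and let $J_0$ be the set of indices $k$ such that $y_k\in B$. Then
\begin{equation}\label{eq:B}
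B \hbox{ is generated by } E,\ \hbox{ the } y_k \hbox{ with } k\in J_0,\ \hbox{ and the } 2y_k.
\end{equation}
We set
$$
\epsilon_k:=n_ky_k\in E\qquad\hbox{and}\qquad\mu_k:=c(y_k,\cdot)|_E.
$$
Since $2A\subset B$ and $c(B,E)=0$, the homomorphism $\mu_k$ takes values in $T_2:=\frac12\Z/\Z$. It is zero for $k\in J_0$. From $\mu_k(\epsilon_l)=n_l\,c(y_k,y_l)$ we get
\begin{equation}\label{eq:mu}
\mu_k(\epsilon_k)=0,\qquad
\mu_k(\epsilon_l)=\mu_l(\epsilon_k)\ \hbox{ if } n_k=n_l,\qquad
\mu_k(\epsilon_l)=0\ \hbox{ if } n_k<n_l.
\end{equation}
The last identity holds because $\mu_k(\epsilon_l)=-(n_l/n_k)\,\mu_l(\epsilon_k)$ and $n_l/n_k$ is even.

\subsection{The values on $E$}

\begin{lemma}\label{lem:sigma}
There are homomorphisms $\sigma_k:E\to T_2$ such that
\begin{enumerate}
\item $\sigma_k=0$ if $k\in J_0$;
\item $\sigma_k(\epsilon_l)=0$ if $n_k<n_l$;
\item $\sigma_k(\epsilon_l)+\sigma_l(\epsilon_k)=\mu_k(\epsilon_l)$ if $n_k=n_l$.
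\end{enumerate}
\end{lemma}

\begin{proof}
We treat together all the indices $k$ for which $n_k$ has a given value $n$. Let $W$ be the $\Z/2$-vector space with a basis $(w_k)$ indexed by these $k$, and let $W_0$ be spanned by the $w_k$ with $k\in J_0$. Let $\overline E$ be the quotient of $E$ by $2E$ and by the $\epsilon_l$ with $n_l>n$. We have a linear map $\epsilon:W\to\overline E$ given by $w_k\mapsto\epsilon_k$.

By (\ref{eq:mu}), each $\mu_k$ with $n_k=n$ factors through $\overline E$, and $\omega(w_k,w_l):=\mu_k(\epsilon_l)$ defines an alternating form on $W$. Its radical contains $W_0$ and $\Ker\epsilon$. Take the strictly upper triangular part of the matrix of $\omega$ in a basis of $W/(W_0+\Ker\epsilon)$. This gives a bilinear form $\theta$ on that quotient such that
$$
\theta(w,w')+\theta(w',w)=\omega(w,w').
$$
Choose a linear left inverse $\pi:\overline E\to W/\Ker\epsilon$ of the injection induced by $\epsilon$. Then $\sigma_k(x):=\theta\big(w_k,\pi(x)\big)$ has the three properties.
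\end{proof}

We set $\tau_k:=\sigma_k-\mu_k$. This homomorphism also takes values in $T_2$, and it is zero for $k\in J_0$.

\subsection{The values on the generators}

We look for elements $t_{kl}\in T$ such that, for all $k$ and $l$,
\begin{equation}\label{eq:t}
n_k\,t_{kl}=\tau_l(\epsilon_k),\qquad n_l\,t_{kl}=\sigma_k(\epsilon_l),\qquad t_{kl}-t_{lk}=c(y_k,y_l).
\end{equation}
For $k\leq l$, we use the divisibility of $T$ to choose $t_{kl}$ satisfying the first equation. The second equation then holds. Indeed, if $n_k<n_l$, both of its sides vanish. If $n_k=n_l$, then $\tau_l(\epsilon_k)=\sigma_k(\epsilon_l)$ by Lemma \ref{lem:sigma}\,(3).

For $k<l$, we define $t_{lk}:=t_{kl}-c(y_k,y_l)$. Then
$$
n_l\,t_{lk}=\sigma_k(\epsilon_l)-\mu_k(\epsilon_l)=\tau_k(\epsilon_l)
\quad\hbox{and}\quad
n_k\,t_{lk}=\tau_l(\epsilon_k)+\mu_l(\epsilon_k)=\sigma_l(\epsilon_k).
$$
So (\ref{eq:t}) holds for all pairs of indices.

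The group $A$ is the quotient of $E\oplus\Z y_1\oplus\cdots\oplus\Z y_r$ by the relations $n_ky_k=\epsilon_k$. Define a bilinear map on this direct sum by
$$
\varphi(x,x'):=0,\qquad\varphi(y_k,x):=\sigma_k(x),\qquad\varphi(x,y_l):=\tau_l(x),\qquad\varphi(y_k,y_l):=t_{kl}
$$
for $x,x'\in E$. The element $n_ky_k-\epsilon_k$ pairs trivially with $E$ on both sides, because $n_k$ is even. It pairs trivially with each $y_l$ on both sides, by the first two equations of (\ref{eq:t}). Hence $\varphi$ descends to $A$.

The antisymmetrization of $\varphi$ is $c$: this follows from $c(E,E)=0$, from $\sigma_k-\tau_k=\mu_k$, and from the third equation of (\ref{eq:t}). Finally, $\varphi(B,E)=\varphi(E,B)=0$ by (\ref{eq:B}), since $\sigma_k$ and $\tau_k$ are annihilated by $2$ and vanish for $k\in J_0$. \qed

\section{Torsion in degree five}\label{app:five}

We prove assertion (iii) of Theorem \ref{thm:low}. By Theorem \ref{thm:surgery}, it suffices to show that $\Tors(\jacobi^c_5)$ is annihilated by $2$. The group $\jacobi^c_k$ is the direct sum of the subgroups $\jacobi^c_{k,l}$ spanned by the diagrams with first Betti number $l$. For $k=5$, such a diagram has $7-2l$ univalent vertices, so $l\leq 3$.

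\smallskip\noindent
\emph{Trees.} By the solution of Levine's conjecture \cite{CST}, the torsion of $\jacobi^c_{5,0}$ is generated by trees in which two identical branches meet at a trivalent vertex. These are annihilated by $2$, by the AS relation.

\smallskip\noindent
\emph{One loop.} For odd $k$, the torsion of $\jacobi^c_{k,1}$ is generated by wheels whose coloring is invariant under a reflection \cite{NSSa}; see also \cite[\S 1]{NSSb}. The reflection reverses the cyclic order at the $k$ trivalent vertices, so these wheels are annihilated by $2$.

\smallskip\noindent
\emph{Two loops.} Let $\Theta\subset\jacobi^c_{5,2}$ be generated by the theta graphs with one leg on each of their three edges. By \cite[Theorem 1.3]{NSSb}, replacing a trivalent vertex by a triangle defines a homomorphism $\jacobi^c_{3,1}\to\jacobi^c_{5,2}$ which induces an isomorphism $\jacobi^c_{3,1}\simeq\jacobi^c_{5,2}/\Theta$. Hence $\jacobi^c_{5,2}\simeq\jacobi^c_{3,1}\oplus\Theta$. The first summand was dealt with above. A generator of $\Theta$ has a reflection which exchanges the two vertices of the theta graph and fixes the legs. It reverses five cyclic orders, so $2\Theta=0$.

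\smallskip\noindent
\emph{Three loops.} Such a diagram has a single leg. Let $v$ be the trivalent vertex adjacent to the leg. The rest of the diagram is a subdiagram $X$ without univalent vertices, joined to $v$ by two edges $e$ and $e'$. View $v$ as the point where the end of $e'$ is attached to the line formed by the leg and $e$. The Kirchhoff law, an integral consequence of AS and IHX \cite[\S 5.2]{CDM}, allows us to slide this point to the other side of $X$. The end of $e'$ is then attached to $e'$ itself, which creates a looped edge. So $\jacobi^c_{5,3}=0$. \qed

\end{document}
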